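\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lthe}{Theorem}
\newtheorem{lpro}{Proposition}
\newtheorem{llem}{Lemma}
\newtheorem{lcor}{Corollary}
\theoremstyle{remark}
\newtheorem{lrem}{Remark}

\newcommand{\bbE}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\lu}{\mathtt u}
\newcommand{\ld}{\mathtt d}
\newcommand{\lz}{\mathtt 0}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\bD}{\mathbf D}
\newcommand{\bB}{\mathbf B}
\DeclareMathOperator{\osc}{osc}

\title{Multiple dynamics in the Motzkin and Fredkin spin chains\\
from the self-similarity of random trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Motzkin and Fredkin spin chains, whose ground states are uniform superpositions of paths coding trees. On numerical grounds, Chen, Fradkin and Witczak-Krempa predicted that their low-lying excitations are not governed by a single dynamical exponent. We prove this prediction. For some $\varepsilon>0$, the spectral gap on $N$ sites lies between $cN^{-7/2}$ and $CN^{-3-\varepsilon}$, while the gap at zero magnetization lies between $cN^{-3}$ and $CN^{-5/2-\varepsilon}$. In particular the known variational exponent $5/2$ is sharp for neither gap. The lower bounds come from a spinal decomposition of the random tree, and the upper bounds from test functions built by iterating one map through the scales.
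\end{abstract}

\section{Introduction}

The Motzkin chain was introduced by Bravyi, Caha, Movassagh, Nagaj and Shor in \cite{BCMNS} as a frustration-free spin-$1$ chain with a unique and highly entangled ground state, and was generalized by Movassagh and Shor in \cite{MS}. The Fredkin chain \cite{SK,DSBTK} is its spin-$\frac12$ counterpart. The ground states are the uniform superpositions of Motzkin paths and of Dyck paths. On these paths, each Hamiltonian is the generator of a Markov chain which modifies a random plane tree through its leaves.

The ground states are well understood, but much less is known about the excitations. One expects the gap on $N$ sites to close like $N^{-z}$, where $z$ is called the dynamical exponent. Chen, Fradkin and Witczak-Krempa \cite{CFW1,CFW2} observed in simulations that one exponent is not enough. They found $z\approx3.2$ for the lowest excitation, which has magnetization $\pm1$, and $z\approx2.7$ for the lowest excitation of magnetization $0$. They called this phenomenon \emph{multiple dynamics}. To our knowledge it has not been proved. The best upper bound on the gap that we know of is of order $N^{-5/2}$ \cite{MSGV}, and the best lower bound, which concerns the Fredkin chain restricted to Dyck paths, is of order $N^{-7/2}$ \cite{CS}.

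The purpose of this article is to separate the two time scales. We show that the gap at zero magnetization is at least $cN^{-3}$, and that the gap of the whole chain is smaller than $N^{-3}$ by a power of $N$.

Our approach resembles the treatment of self-similar random trees by Iziquel \cite{Iz}, which follows \cite{Al,AG,BS}. There, a tree is written as independent copies of itself glued onto a spine, the decomposition is iterated, and the conclusions are drawn from a contraction satisfied by one scalar quantity. A similar pattern appears here for a dynamical question. The scalar quantity will be first a Poincar\'e constant, and then the energy of a test function.

Section \ref{sec:prelim} collects notations and classical estimates. Section \ref{sec:setting} defines the chains and discusses earlier work. The results are stated in Section \ref{sec:results}, together with an outline of the method. The lower bounds are proved in Section \ref{sec:lower}. Section \ref{sec:soft} contains the iterative construction, from which the upper bounds are deduced in Section \ref{sec:upper}.

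\section{Preliminaries}\label{sec:prelim}

\subsection{Words, arcs and notations}

We treat both models together. In the Motzkin case the alphabet is $\mathcal A=\{\lu,\lz,\ld\}$, the \emph{particle} is the word $\lz$, and $p=1$. In the Fredkin case $\mathcal A=\{\lu,\ld\}$, the particle is the word $\lu\ld$, and $p=2$. The integer $N$ is a large multiple of $p$, and $n:=N/p$. Positive constants $c,C$ may change from line to line.

The height function $h$ of a finite or bi-infinite word $w$ is given by $h(0)=0$ and $h(x)-h(x-1)=1,0,-1$ according as $w_x=\lu,\lz,\ld$. We view $\lu$ and $\ld$ as opening and closing \emph{brackets}, matched in the usual way, and we identify a bracket with its position. An \emph{arc} is a matched pair $a=(a^-,a^+)$. Its length is $a^+-a^-$ and its level is $h(a^-)$. The \emph{span} of a bracket is the length of its arc, or $\infty$ if it is unmatched.

For an interval $I=[x,y]$ of positions, let $R(I):=1+\max_{[x-1,y]}h-\min_{[x-1,y]}h$. We use two counting facts.
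\begin{enumerate}
\item[(A1)] At most $2R(I)$ brackets of $I$ have no partner in $I$.
\item[(A2)] At most $CR(I)|I|/\ell$ arcs of length at least $\ell\ge1$ are contained in $I$.
\end{enumerate}
For (A1), the brackets of a given type without a partner in $I$ are at distinct heights. For (A2), each such arc covers a point of a grid of mesh $\lfloor\ell\rfloor$, and the arcs covering a given point have distinct levels.

\subsection{Balanced words and the Boltzmann distribution}

A finite word $D$ is \emph{balanced} if all its brackets are matched. Its \emph{size} $|D|$ is its length divided by $p$. The number $b_m$ of balanced words of size $m$ is a Motzkin or a Catalan number. With $\kappa:=|\mathcal A|^p$,
\begin{equation}\label{eq:count}
b_m\asymp\kappa^m(m+1)^{-3/2},
\end{equation}
and $b_{m+1}/b_m$ is nondecreasing (see \cite{Ai} for the Motzkin numbers). From \eqref{eq:count} we get
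\begin{equation}\label{eq:conv}
\sum_{m=0}^s b_mb_{s-m}\le Cb_s,\qquad
\frac{b_{t+t'+1}}{b_tb_{t'}}\le C\min(t+1,t'+1)^{3/2}.
\end{equation}

The \emph{Boltzmann distribution} gives mass $\pi(D):=\kappa^{-|D|}/\zeta$ to each balanced word, where $\zeta=3$ in the Motzkin case and $\zeta=2$ in the Fredkin case. It solves a distributional fixed-point equation: a Boltzmann word is equally likely to be $\emptyset$, $\lu D_1\ld D_2$ or (in the Motzkin case) $\lz D_1$, where $D_1,D_2$ are independent Boltzmann words. By \eqref{eq:count},
\begin{equation}\label{eq:tail}
\pi(|D|>t)\le C(t+1)^{-1/2}\le C(t+1)\,\pi(|D|=t).
\end{equation}
We also use that the height function of a uniform balanced word, rescaled diffusively, converges to a multiple of the Brownian excursion \cite{Ka}.

\subsection{Random walk estimates}

Let $S$ be the height function of a sequence of independent uniform letters, and $S^*_t:=\max_{s\le t}|S_s|$. The local limit theorem, the reflection principle and Hoeffding's inequality give, uniformly in $t\geq1$ and $y$,
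\begin{equation}\label{eq:rw}
\bbP(S_t=y)+\bbP\Big(\min_{s\le t}S_s=y\Big)\le\frac C{\sqrt t},\qquad
\bbE\big[e^{\theta S^*_t/\sqrt t}\big]\le C_\theta .
\end{equation}
Applying the bound on the minimum to the first half of the walk, and the bound on the endpoint to the second half, we obtain
\begin{equation}\label{eq:rw2}
\bbP\Big(S_t=y,\ \min_{s\le t}S_s\ge-2\Big)\le\frac Ct .
\end{equation}

\section{Setting}\label{sec:setting}

\subsection{The two Hamiltonians}

The \emph{moves} are the following substitutions of $p+1$ consecutive letters:
\begin{align*}
\text{Motzkin:}&\quad \lz\lu\leftrightarrow\lu\lz,\quad \lz\ld\leftrightarrow\ld\lz,\quad \lz\lz\leftrightarrow\lu\ld;\\
\text{Fredkin:}&\quad \lu\ld\lu\leftrightarrow\lu\lu\ld,\quad \lu\ld\ld\leftrightarrow\ld\lu\ld .
\end{align*}
Apart from $\lz\lz\leftrightarrow\lu\ld$, a move makes a particle jump over one bracket. At most one move applies to the letters of $w$ at positions $x,\dots,x+p$. We write $w^x$ for its result, and $w^x=w$ if none applies. The Hamiltonian $\cH$ is the symmetric operator on functions $f:\mathcal A^N\to\mathbb R$, with the counting inner product, defined by
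\begin{gather*}
\langle f,\cH f\rangle=\cE(f)+\sum_w\big(\one_{w_1=\ld}+\one_{w_N=\lu}\big)f(w)^2,\\
\cE(f):=\frac14\sum_w\sum_{x=1}^{N-p}\big(f(w)-f(w^x)\big)^2 .
\end{gather*}
This is the sum of local projectors of \cite{BCMNS,SK}. Other positive weights for these projectors would only change the constants below.

\subsection{Sectors and gaps}

Let $\Omega_{q,q'}$ be the set of words of length $N$ with $q$ unmatched $\ld$ and $q'$ unmatched $\lu$. The unmatched $\ld$ come first, and the factors between unmatched brackets are balanced. Moves preserve these \emph{sectors}, so $\cH$ is block diagonal. The \emph{magnetization} of $\Omega_{q,q'}$ is $(q'-q)/p$. The moves connect each sector: one can push particles to the left end, after turning $\lu\ld$ into $\lz\lz$ in the Motzkin case, until only unmatched brackets remain on their right. The kernel of $\cH$ is spanned by the indicator of $\Omega_{0,0}$.

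We write $\Delta(N)$ for the smallest positive eigenvalue of $\cH$. We write $\Delta_0(N)$ and $\Delta_1(N)$ for the smallest positive eigenvalues at magnetization $0$ and at magnetization $\pm1$. The two signs are exchanged by the \emph{mirror symmetry}, which reverses a word and swaps $\lu$ with $\ld$.

\subsection{Related models and earlier bounds}

Bravyi et al.\ \cite{BCMNS} proved that the gap of the Motzkin chain is at least an inverse polynomial, and their computations on short chains suggested an exponent close to $3$. Movassagh and Shor \cite{MS} proved the upper bound $O(N^{-2})$ using the area under the path. Movassagh \cite{Mo} obtained polynomial bounds for the Fredkin chain. McCarthy, Singh, Gopalakrishnan and Vasseur \cite{MSGV} gave a variational bound of order $N^{-5/2}$ for both dynamics, based on the conservation of unmatched brackets. Further simulations can be found in \cite{AB,SWVF}.

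On Dyck paths, the Fredkin dynamics is, up to bounded changes of rates, the leaf translation chain on plane trees. Caraceni and Stauffer \cite{CS} bounded its relaxation time by $O(N^{9/2})$ steps, which is a gap of order at least $N^{-7/2}$ in our normalization. They erase one tree leaf by leaf while growing another. We reuse this device, which relies on couplings of the kind found by Luczak and Winkler \cite{LW} and also used in \cite{BCMNS}. Our bound $N^{-7/2}$ in the unbalanced sectors is a direct adaptation of their argument.

Other chains on trees have recently been analysed, such as rotations of binary trees \cite{AFST} and the Aldous chain on cladograms \cite{FT}. Their moves can insert an edge in the middle of a long branch. Here an edge can only disappear after the whole subtree above it has been erased.

\section{Main results}\label{sec:results}

\subsection{Bounds on the gaps}

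There exist $\varepsilon,c,C>0$ such that the following statements hold for both chains and all large $N$.

\begin{lthe}\label{thm:full}
We have $cN^{-7/2}\le\Delta(N)\le\Delta_1(N)\le CN^{-3-\varepsilon}$.
\end{lthe}

\begin{lthe}\label{thm:zero}
We have $cN^{-3}\le\Delta_0(N)\le CN^{-5/2-\varepsilon}$.
\end{lthe}

\begin{lcor}[Multiple dynamics]\label{cor:multi}
We have $\Delta_0(N)/\Delta_1(N)\ge cN^{\varepsilon}$, and
\[
\frac52<\liminf_{N}\frac{-\log\Delta_0(N)}{\log N}\le\limsup_{N}\frac{-\log\Delta_0(N)}{\log N}\le3<\liminf_{N}\frac{-\log\Delta_1(N)}{\log N}.
\]
\end{lcor}

\begin{lrem}
We do not determine the exponents, nor prove that the limits exist. The proof gives a very small $\varepsilon$, whereas the simulations suggest that the best value is close to $0.2$.
\end{lrem}

\subsection{Application to random Dyck and Motzkin paths}

Consider the Markov chain on $\Omega_{0,0}$ which picks $x$ uniformly and replaces $w$ by $w^x$ with probability $\frac12$.

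\begin{lcor}\label{cor:chain}
Its relaxation time lies between $cN^{7/2+\varepsilon}$ and $CN^4$.
\end{lcor}

\subsection{Overview of the main techniques}

For the lower bound on $\Delta_0$, we cut the tree along a spine of length of order $\sqrt n$. The pieces on the sides are comparable to independent Boltzmann words. We replace them one at a time, using the top piece as a reservoir of particles. We then renew the top piece by moving its mass to the side. There are about $\sqrt n$ places where it can go, and this saves a factor $\sqrt n$ over \cite{CS}. Trees without a long spine acquire one when a smaller copy of the model is resampled. The Poincar\'e constant then satisfies a contraction with an added term of order $n^3$.

For the upper bounds, note that a move shifts at most one bracket of a long arc, by at most two sites. A given site carries a bracket of span at least $k$ with probability of order $k^{-1/2}$. A smooth function of the positions of such brackets therefore gives the exponent $5/2$, in the spirit of \cite{MSGV}. To do better, we replace the position of a bracket by a \emph{soft position}, which also depends on the smaller trees next to it. The effect of a displacement is then shared among many more brackets, and the sum of squares decreases. Soft positions play the role of harmonic coordinates in homogenization. Averaging over $M$ scales gains a factor $C/M$, as for logarithmic cut-off functions in the plane. Iterating this gain gives a power of $k$.

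\section{Proof of the lower bounds}\label{sec:lower}

\subsection{Growing and erasing balanced words}

An \emph{extension} of a word is obtained by inserting a particle somewhere or, in the Motzkin case, by replacing one $\lz$ with $\lu\ld$. The next lemma is known \cite{LW,Fl}, and we include its short proof.

\begin{llem}\label{lem:growth}
There is a Markov chain $(G_m)_{m\ge0}$, called a growth chain, such that $G_m$ is a uniform balanced word of size $m$ and $G_{m+1}$ is an extension of $G_m$.
\end{llem}

\begin{proof}
We couple sizes $m$ and $m+1$ by induction, the case $m=0$ being clear. A nonempty balanced word is uniquely written $IB$, where $I$ is $\lz$ or $\lu A\ld$, and $A,B$ are balanced. Let $i_t$ count the possible $I$ of size $t$. In a uniform word of size $m$, the size of $I$ has law $P_m(t)=i_tb_{m-t}/b_m$, $1\le t\le m$. For such $t$, the ratio $i_{t+1}/i_t$ equals $1$ or $b_{s+1}/b_s$ for some $s<m$. As the latter ratios are nondecreasing,
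\[
P_{m+1}(t)\le P_m(t),\qquad P_{m+1}(t+1)\le P_m(t).
\]
Sum the first inequality over $t\le y$ and the second over $t\ge y$. This shows that, under the quantile coupling, the size of $I$ increases by $0$ or $1$. In the first case, keep $I$ and extend $B$ by induction. In the second case, keep $B$ and extend $I$, either by $\lz\to\lu\ld$ or by extending $A$ by induction.
\end{proof}

Fix $f:\mathcal A^N\to\mathbb R$. For a word $v$ of length $N-p$, let $\osc(v)$ be the largest difference between the values of $f$ at two extensions of $v$, and put $\mathcal O(f):=\sum_v\osc(v)^2$.

\begin{llem}\label{lem:osc}
We have $\mathcal O(f)\le CN\cE(f)$.
\end{llem}

\begin{proof}
Insertions of a particle at consecutive places give words that are equal or differ by one move. A replacement $\lz\to\lu\ld$ is one move away from an insertion. Hence two extensions of $v$ are joined by at most $N+2$ distinct moves of these kinds. Such a move, with its location, determines $v$. The Cauchy--Schwarz inequality concludes.
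\end{proof}

Consider now a word with two slots, and write $w[D,D']$ for the result of filling them with balanced words. Suppose that the length is $N$ when $|D|+|D'|=s$. Let $G,G'$ be independent growth chains. Both $w[G_t,G'_{s-t}]$ and $w[G_{t+1},G'_{s-1-t}]$ are extensions of $w[G_t,G'_{s-1-t}]$. Thus, for $m\le s$ and any positive weights $\beta_t$,
\begin{equation}\label{eq:transfer}
\bbE\Big[\big(f(w[G_m,G'_{s-m}])-f(w[\emptyset,G'_s])\big)^2\Big]
\le\Big(\sum_{t<m}\beta_t^{-1}\Big)\sum_{t<m}\frac{\beta_t\,O_t}{b_tb_{s-1-t}},
\end{equation}
where $O_t$ is the sum of $\osc(w[D,D'])^2$ over $|D|=t$ and $|D'|=s-1-t$.

\subsection{The unbalanced sectors}

\begin{lpro}\label{pro:unbal}
If $f$ is supported on $\Omega_{q,q'}$ with $q+q'\ge1$, then $\|f\|^2\le CN^{7/2}\langle f,\cH f\rangle$. If $q\geq1$ and $q'\ge1$, then $\|f\|^2\le CN^{3}\langle f,\cH f\rangle$.
\end{lpro}

\begin{proof}
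By mirror symmetry assume $q\ge1$. Write each word of the sector as $DWD'$, where $W$ runs from the first to the last unmatched bracket. Fix $W$, which fixes $s=|D|+|D'|$. For $s'\le s$, inequality \eqref{eq:transfer} with $\beta_t=1$ and \eqref{eq:conv} give
\[
\sum_{|D|\le s',\,D'}f(DWD')^2\le C\sum_{|D'|=s}f(WD')^2+2N\sum_{t<s'}\gamma_tO_t,
\qquad\gamma_t:=\sum_{t<m\le s'}\frac{b_mb_{s-m}}{b_tb_{s-1-t}}.
\]
The words $WD'$ start with $\ld$. After summing over $W$, the first term is therefore at most $C\langle f,\cH f\rangle$. Moreover $\sum_W\sum_tO_t\le\mathcal O(f)$.

With $s'=s$ we have $\gamma_t\le CN^{3/2}$ by \eqref{eq:conv}, and Lemma \ref{lem:osc} gives the first claim. With $s'=s/2$, \eqref{eq:count} gives $\gamma_t\le C(t+1)^{3/2}\sum_{m>t}m^{-3/2}\le CN$. This bounds the contribution of the words with $|D|\le|D'|$ by $CN^3\langle f,\cH f\rangle$. If $q'\ge1$, the mirror argument applies to the remaining words.
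\end{proof}

\subsection{The balanced sector: a spinal decomposition}

Let $L:=\lceil\eta\sqrt n\rceil$, where the constant $\eta>0$ is small enough for the following to hold when $n$ is large.
\begin{enumerate}
\item[(B1)] For $n/7\le m\le n/3$, with probability at least $\frac12$, a uniform balanced word of size $m$ has height at least $L$ throughout its middle half.
\item[(B2)] With probability at least $\frac12$, a family $\bD=(D_1,\dots,D_{2L})$ of independent Boltzmann words is \emph{light}: its total size $|\bD|$ is at most $n/40$, and at least $L/2$ of its words are empty.
\end{enumerate}
Property (B1) follows from the convergence to the Brownian excursion. For (B2), Markov's inequality and \eqref{eq:tail} give
\[
\bbP(|\bD|>n/40)\le\frac{80L}{n}\,\bbE\big[\min(|D_1|,n)\big]\le \frac{CL}{\sqrt n},
\]
and each word is empty with probability at least $\frac13$.

Let $\mathcal G\subset\Omega_{0,0}$ be the set of words in which some arc of level $L$ encloses a word of size at least $n/20$.

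\begin{llem}\label{lem:spine}
For every $f$ there is $\bar f\in\mathbb R$ such that $\sum_{w\in\mathcal G}(f(w)-\bar f)^2\le Cn^2\mathcal O(f)$.
\end{llem}

\begin{proof}
A balanced word with a marked arc of level $L$ is uniquely written
\[
w[\bD;T]:=D_1\lu D_2\lu\cdots D_L\lu\;T\;\ld D_{L+1}\ld D_{L+2}\cdots\ld D_{2L},
\]
where all factors are balanced and the marked arc encloses the \emph{top} $T$. It has size $n$ when $|\bD|+|T|=n':=n-2L/p$. Write $\pi(\bD)=\prod_i\pi(D_i)$ and $\Lambda:=\kappa^{n'}\zeta^{2L}n^{-3/2}$. By \eqref{eq:count},
\begin{equation}\label{eq:ens}
b_{n'-|\bD|}\asymp b_{n'-1-|\bD|}\asymp\Lambda\,\pi(\bD)\qquad\text{if }n'-|\bD|\ge n/50 .
\end{equation}

Let $\bD,\bD'$ be Boltzmann families and $G,\tilde G$ growth chains, all independent. Put $F(\bD):=f(w[\bD;G_{n'-|\bD|}])$, and define $\tilde F$ in the same way with $\tilde G$. Let $\mathsf A$ be the event that $n'-|\bD|\ge n/20$ and $\bD'$ is light. Take $\bar f:=\bbE[\tilde F(\bD')\mid\bD'\text{ light}]$. By \eqref{eq:ens}, (B2) and Jensen's inequality,
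\begin{align*}
\sum_{w\in\mathcal G}(f(w)-\bar f)^2
&\le C\Lambda\,\bbE\big[(F(\bD)-\tilde F(\bD'))^2;\mathsf A\big]\\
&\le C\Lambda\,\bbE\big[(F(\bD)-F(\bD'))^2;\mathsf A\big]
+C\Lambda\,\bbE\big[(F(\bD')-\tilde F(\bD'))^2;\bD'\text{ light}\big].
\end{align*}

\paragraph{Replacing the side words}
Realize each $D_i$ and $D_i'$ as its own growth chain stopped at an independent Boltzmann size. For $i=1,\dots,2L$ in turn, erase $D_i$ along its chain and then grow $D'_i$ in its place. The top follows $G$ so that the total size stays equal to $n$. On $\mathsf A$ this takes at most $2n$ steps. The two words of a step are extensions of a word $w[\bB;G_{n'-1-|\bB|}]$, whose top has size at least $n/40-1\ge n/50$.

Fix a family $\bB=(B_1,\dots,B_{2L})$. The expected number of steps in slot $i$ at which it occurs is at most
\[
2\,\frac{\pi(|D|>|B_i|)}{b_{|B_i|}}\prod_{l\ne i}\pi(B_l)\le C(|B_i|+1)\,\pi(\bB)
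\]
by \eqref{eq:tail}. The sum over $i$ is at most $Cn\pi(\bB)$. Since $G$ is independent of the side words, the Cauchy--Schwarz inequality and \eqref{eq:ens} bound the first term by
\[
Cn^2\sum_{|\bB|+|T|=n'-1,\ |T|\ge n/50}\osc(w[\bB;T])^2 .
\]
Arcs of level $L$ enclose disjoint factors, so each word occurs at most $50$ times in this sum. The first term is thus at most $Cn^2\mathcal O(f)$.

\paragraph{Replacing the top}
Fix a light family $\bD'$, and let $s=n'-|\bD'|$, so that $\Lambda\pi(\bD')\le Cb_s$. Choose an empty slot $i$. Apply \eqref{eq:transfer} with $m=s$ and $\beta_t=\sqrt{t+1}$, erasing the top and growing slot $i$. The final word does not depend on the initial top. Therefore
\[
b_s\,\bbE\big[(F(\bD')-\tilde F(\bD'))^2\big]
\le C\sqrt n\sum_{t<s}\frac{\sqrt{t+1}\;b_s}{b_tb_{s-1-t}}\,O_t
\le C\sqrt n\sum_{t<s}(t+1)(s-t)\,O_t,
\]
where we used \eqref{eq:conv} and $\min(x,y)^{3/2}\le x^{1/2}y$. Average over the empty slots, of which there are at least $L/2$, and sum over $\bD'$. The family $\bD'$ is recovered from an intermediate family $\bB$ and from $i$ by emptying slot $i$. Hence the second term is at most
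\[
\frac{C\sqrt n}{L}\sum_{|\bB|+|T|=n'-1}(|T|+1)\sum_{i=1}^{2L}(|B_i|+1)\;\osc(w[\bB;T])^2 .
\]
We have $\sum_i(|B_i|+1)\le Cn$. For a given word, the sum of $|T|+1$ over its arcs of level $L$ is at most $n$. The second term is thus also at most $Cn^2\mathcal O(f)$.
\end{proof}

Let $P(n)$ be the smallest constant such that $\min_{y}\sum_{w\in\Omega_{0,0}}(f(w)-y)^2\le P(n)\cE(f)$ for all $f$. It is finite because the moves connect $\Omega_{0,0}$.

\begin{lpro}\label{pro:bal}
We have $P(n)\le Cn^3$.
\end{lpro}

\begin{proof}
A nonempty balanced word is $\lz B$ or $\lu A\ld B$. Call $B$, or $A$ and $B$, its children. Starting from a word of size $n$, pass to the largest child, with a fixed rule for ties, until the size is at most $n/3$. For large $n$, the factor reached has size $m\in[n/7,n/3]$. Replacing it with another balanced word of size $m$ does not change the descent. This partitions $\Omega_{0,0}$ into classes, each of which is a copy of the model at some size $m\le n/3$. By (B1), at least half of each class lies in $\mathcal G$.

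Let $f_{\mathcal C}$ be the mean of $f$ on a class $\mathcal C$. Then $|\mathcal C|(f_{\mathcal C}-\bar f)^2\le2\sum_{\mathcal C\cap\mathcal G}(f_{\mathcal C}-\bar f)^2$, so that
\[
\sum_{\mathcal C}(f-\bar f)^2\le10\sum_{\mathcal C}(f-f_{\mathcal C})^2+8\sum_{\mathcal C\cap\mathcal G}(f-\bar f)^2 .
\]
Summing over the classes and using Lemmas \ref{lem:osc} and \ref{lem:spine}, we get for large $n$
\[
P(n)\le10\max_{m\le n/3}P(m)+Cn^3 .
\]
Since $10<3^3$, the result follows by induction.
\end{proof}

The sectors of magnetization $0$ are the $\Omega_{q,q}$. Propositions \ref{pro:unbal} and \ref{pro:bal} therefore prove the lower bounds of Theorems \ref{thm:full} and \ref{thm:zero}.

\section{Soft positions: an iterative construction}\label{sec:soft}

In this section the letters $(w_x)_{x\in\mathbb Z}$ are independent and uniform. Let $\cF_r$ be generated by the letters in $[-r,r]$, and let $\rho(r):=R([-r,r])/\sqrt r$.

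The construction depends on a large integer $M\ge1600$. \emph{Until $M$ is fixed at the end of the section, constants depend neither on $M$ nor on the step $j$.} Put $K:=M^{M+1}$ and $k_j:=100K^j$. When discussing step $j$ we write
\[
k:=k_j,\qquad k':=k_{j+1},\qquad r_m:=M^mk\quad(0\le m\le M).
\]

\subsection{The recursion}

On the half-plane $\{s\ge-1\}$, consider
\[
\varphi(s,t):=(3-t)_+^2\,(t-s-1)_+^2,\qquad
\chi:=-(\partial_s+\partial_t)\varphi=2(3-t)_+(t-s-1)_+^2 .
\]
Both functions are bounded and Lipschitz there, and $\varphi$ is $C^1$. For $1\le m\le M$ let
\[
U_m:=r_m^{-1/2}\sum_{a:\ a^->4r_{m-1}}\chi(a^-/r_m,\,a^+/r_m),\qquad\lambda_m:=1/\bbE[U_m],
\]
where the sum is over arcs. The variable $U_m$ depends only on the letters in $(4r_{m-1},3r_m]$. Hence $U_1,\dots,U_M$ and $\cF_k$ are independent.

By \eqref{eq:count}, a pair $(x,y)$ such that $p$ divides $y-x-1$ is an arc with probability of order $(y-x)^{-3/2}$. Arcs with $a^-\in[r_m/4,r_m/2]$ and length in $[3r_m/2,2r_m]$ have $\chi\ge\frac14$. It follows that $\bbE[U_m]\ge c$, that is, $\lambda_m\le C$.

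Call a real function $Y$ on the brackets \emph{admissible} if $|Y(l)-l|\le k/25$ for all $l$. Let $\Psi(v):=\sqrt M\,(1-e^{-v/\sqrt M})$. For a closing bracket $i$, define
\begin{gather*}
V_{m,i}(Y):=r_m^{-1/2}\sum_{a:\ a^->i}\varphi\Big(\frac{Y(a^-)-Y(i)}{r_m},\frac{Y(a^+)-Y(i)}{r_m}\Big),\\
\Phi_i(Y):=Y(i)-\frac1M\sum_{m=1}^M\lambda_mr_m\Psi\big(V_{m,i}(Y)\big).
\end{gather*}
For an opening bracket we use the mirror image. The sum is then over $a^+<i$, the arguments of $\varphi$ are $(Y(i)-Y(a^+))/r_m$ and $(Y(i)-Y(a^-))/r_m$, and the correction is added to $Y(i)$. In both cases, $i$ only looks at the side opposite to its partner.

For admissible $Y$, the term of an arc $a$ in $V_{m,i}$ vanishes, together with its gradient, unless
\begin{equation}\label{eq:support}
a\text{ has length in }[r_m/2,4r_m)\text{ and lies within distance }3r_m+k/10\text{ of }i.
\end{equation}
The \emph{soft positions} are defined by $X_0(i):=i$ and $X_{j+1}(i):=\Phi_i(X_j)$, where $\Phi$ is the map of step $j$.

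\begin{llem}\label{lem:local}
If $M$ is large, then $|X_j(i)-i|\le k_j/100$, and $X_j(i)-i$ is a translation-invariant function of the letters within distance $k_j/10$ of $i$.
\end{llem}

\begin{proof}
We argue by induction. Since $0\le\Psi\le\sqrt M$, we have $|X_{j+1}(i)-X_j(i)|\le C\sqrt Mr_M=Ck'/\sqrt M$, which gives the first claim. By \eqref{eq:support}, $X_{j+1}(i)$ only involves letters within distance $3r_M+k/5\le k'/10$ of $i$.
\end{proof}

We now measure the effect of the move $w\to w^0$. Discard from both words the adjacent pair $\lu\ld$ which jumps, appears or disappears in this move, if there is one. The remaining brackets are in a bijection $i\mapsto i'$ which preserves order, type and matching. It shifts at most one bracket, by at most $2$. Let $X'_j$ be the soft positions of $w^0$, and set
\[
Q_j:=\sum_{i:\ \text{span of $i$ in $w$ at least }k_j/2}\big|X'_j(i')-X_j(i)\big| .
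\]
By Lemma \ref{lem:local}, $X'_j(i')=X_j(i)$ unless $|i|\le k_j/5$, and $Q_j$ is $\cF_{k_j}$-measurable. Also $Q_0\le2$.

\begin{lpro}\label{pro:soft}
For a suitable $M$, there are $\varepsilon\in(0,1)$ and $C$ such that $\bbE[Q_j^2]\le Ck_j^{-1/2-\varepsilon}$ for all $j$.
\end{lpro}

The proof rests on two lemmas. The first bounds the probability of seeing a bracket of large span. The second shows that $\Phi_i$ depends only weakly on $Y(i)$.

\subsection{Brackets of large span}

Let $E^-(r,r')$, respectively $E^+(r,r')$, be the event that some closing, respectively opening, bracket in $[-r,r]$ has span at least $r'/2$. Let $E(r,r')$ be their union.

\begin{llem}\label{lem:long}
Let $r'\ge400r$, and let $\Xi\ge0$ be a function of the letters in $[-r,\infty)$. Then
\[
\bbE\big[\Xi\,e^{2\rho(4r')}\one_{E^-(r,r')}\,\big|\,\cF_r\big]\le C\sqrt{r/r'}\;e^{\rho(r)/2}\;\bbE[\Xi^2\mid\cF_r]^{1/2}.
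\]
The mirror statement holds for $E^+(r,r')$.
\end{llem}

\begin{proof}
Put $R:=R([-r,r])$ and $t:=\lceil r'/4\rceil$. The walks $S_s:=h(-r-1-s)-h(-r-1)$ and $\tilde S_s:=h(r+s)-h(r)$ are independent of each other and of $\cF_r$, and
\[
2\rho(4r')\le R/\sqrt{r'}+2S^*_{16t}/\sqrt t+2\tilde S^*_{16t}/\sqrt t .
\]
Between a closing bracket $i$ and its partner, $h$ stays above $h(i)$. So on $E^-(r,r')$ we have $S>-R$ up to time $t$. Let $\sigma$ be the minimum of $t$ and the hitting time of $\lceil\sqrt t\rceil$ by $S$, and let $\Gamma$ be the event that $S>-R$ up to time $\sigma$. Then $E^-(r,r')\subset\Gamma$. By \eqref{eq:rw} and the gambler's ruin formula, $\bbP(\Gamma\mid\cF_r)\le CR/\sqrt t$. On $\Gamma$ we have $S^*_\sigma\le R+\lceil\sqrt t\rceil$. The strong Markov property and \eqref{eq:rw} now give
\[
\bbE\big[e^{2S^*_{16t}/\sqrt t}\one_\Gamma\,\big|\,\cF_r\big]\le C\frac R{\sqrt t}\,e^{2R/\sqrt t}.
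\]
Given $\cF_r$, the factor $\Xi\,e^{2\tilde S^*_{16t}/\sqrt t}$ is independent of $S$, and its mean is at most $C\,\bbE[\Xi^2\mid\cF_r]^{1/2}$. Finally $R/\sqrt t\le2\sqrt{r/r'}\rho(r)$ and $R/\sqrt{r'}+2R/\sqrt t\le\rho(r)/4$. We conclude with $\rho e^{\rho/4}\le Ce^{\rho/2}$.
\end{proof}

\subsection{The diagonal derivative}

Write $\partial_l$ for the derivative with respect to $Y(l)$.

\begin{llem}\label{lem:diag}
There is a function $\Theta^-$ of the letters in $[-k,\infty)$ such that $|\partial_i\Phi_i(Y)|\le\Theta^-$ for every admissible $Y$ and every closing bracket $i$ with $|i|\le k/5$, and
\[
\bbE\big[(\Theta^-)^4\mid\cF_k\big]^{1/2}\le\frac CM(1+\rho(k))^4 .
\]
The mirror statement holds for opening brackets, with a variable $\Theta^+$.
\end{llem}

\begin{proof}
Let $\hat U_m$ be defined as $V_{m,i}(Y)$, with $\chi$ in place of $\varphi$. Then
\[
\partial_i\Phi_i(Y)=1-\frac1M\sum_{m=1}^M\lambda_m\Psi'\big(V_{m,i}(Y)\big)\hat U_m .
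\]
Put $\xi_m:=R([-k,4r_m])/\sqrt{r_m}$ for $0\le m\le M$. All arcs contributing to $V_{m,i}$, $\hat U_m$ or $U_m$ lie in $[-k,4r_m]$ and have length at least $r_m/2$. By (A2) there are at most $C\xi_m\sqrt{r_m}$ of them. In particular $V_{m,i}$ and $\hat U_m$ are at most $C\xi_m$.

We compare $\hat U_m$ with $U_m$. A contributing arc with $a^-\le4r_{m-1}$ has its opening bracket in $[-k,4r_{m-1}]$ and its closing bracket outside this interval. By (A1) there are at most $2\xi_{m-1}\sqrt{r_{m-1}}$ such arcs. For every other arc, the arguments of $\chi$ in the two sums differ by at most $k/r_m\le1/M$. Hence
\[
|\hat U_m-U_m|\le C\xi_{m-1}/\sqrt M+C\xi_m/M .
\]
Since $0\le1-\Psi'(v)\le v/\sqrt M$ for $v\geq 0$, we may take
\[
\Theta^-:=\Big|\frac1M\sum_{m=1}^M(1-\lambda_mU_m)\Big|+\frac C{M^{3/2}}\sum_{m=0}^M(1+\xi_m^2).
\]
The variables $1-\lambda_mU_m$ are centred, independent, and independent of $\cF_k$. Their fourth moments are bounded, by (A2) and \eqref{eq:rw}. So the first term has $L^4$ norm at most $C/\sqrt M$. By \eqref{eq:rw} again, $\bbE[\xi_m^8\mid\cF_k]\le C(1+\rho(k))^8$. The second term therefore has conditional $L^4$ norm at most $C(1+\rho(k))^2/\sqrt M$.
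\end{proof}

\subsection{Contraction}

\begin{proof}[Proof of Proposition \ref{pro:soft}]
For $\theta\in[0,1]$ let $Y_\theta(l):=(1-\theta)X_j(l)+\theta X'_j(l')$, with $Y_\theta(l):=l$ on a discarded pair. It is admissible since $k/100+2\le k/25$. Discarded pairs play no role, by \eqref{eq:support}. Thus $X_{j+1}(i)=\Phi_i(Y_0)$ and $X'_{j+1}(i')=\Phi_i(Y_1)$ for every other bracket $i$. Call $i$ \emph{long} if its span is at least $k'/2$. Then
\begin{equation}\label{eq:chain}
Q_{j+1}\le\sum_{|l|\le k/5}W(l)\,\big|X'_j(l')-X_j(l)\big|,\qquad
W(l):=\sup_\theta\sum_{i\text{ long}}|\partial_l\Phi_i(Y_\theta)| .
\end{equation}
The intervals $[r_m/2,4r_m)$ are disjoint and lie below $k'/2$. By \eqref{eq:support}, a bracket $l$ with $|l|\le k/5$ and $W(l)\ne0$ falls in exactly one of the following cases.
\begin{enumerate}
\item The bracket $l$ is long. Only $i=l$ contributes, and $W(l)\le\Theta^\pm\one_{E^\pm(k,k')}$, with the sign given by the type of $l$.
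\item The span of $l$ lies in $[r_m/2,4r_m)$ for one $m\in\{1,\dots,M\}$. Then $E(k,r_m)$ holds. Each contributing $i$ lies in $[-4r_m,4r_m]$, has no partner there, and satisfies $|\partial_l\Phi_i|\le C/(M\sqrt{r_m})$. By (A1),
\[
W(l)\le\frac CM\,\rho(4r_m)\one_{E(k,r_m)}\one_{E(4r_m,k')}.
\]
\end{enumerate}
In both cases $l$ has span at least $k/2$, so it is counted in $Q_j$. Bounding the maximum of $W(l)^2$ by the sum over the cases, we get $Q_{j+1}^2\le W^2Q_j^2$ with
\[
W^2:=\sum_\pm(\Theta^\pm)^2\one_{E^\pm(k,k')}+\frac C{M^2}\sum_{m=1}^M\rho(4r_m)^2\one_{E(k,r_m)}\one_{E(4r_m,k')}.
\]

We estimate $\bbE[W^2e^{\rho(k')}\mid\cF_k]$, using $\rho(k')\le2\rho(4k')$. Lemma \ref{lem:long} with $\Xi=(\Theta^\pm)^2$, together with Lemma \ref{lem:diag}, bounds the contribution of the first sum by
\[
\frac C{M\sqrt K}\,e^{\rho(k)/2}(1+\rho(k))^4\le\frac C{M\sqrt K}\,e^{\rho(k)}.
\]
For the second sum, note that $E(k,r_m)\in\cF_{4r_m}$. We apply Lemma \ref{lem:long} with $\Xi=1$ twice, first given $\cF_{4r_m}$ and then given $\cF_k$:
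\begin{multline*}
\bbE\big[e^{\rho(k')}\rho(4r_m)^2\one_{E(k,r_m)}\one_{E(4r_m,k')}\,\big|\,\cF_k\big]\\
\le C\sqrt{r_m/k'}\;\bbE\big[e^{2\rho(4r_m)}\one_{E(k,r_m)}\,\big|\,\cF_k\big]
\le\frac C{\sqrt K}\,e^{\rho(k)} .
\end{multline*}
There are $M$ such terms, each with a factor $C/M^2$. As $Q_j$ is $\cF_k$-measurable, we obtain
\[
\bbE\big[Q_{j+1}^2e^{\rho(k_{j+1})}\big]\le\frac{C_0}{M\sqrt K}\,\bbE\big[Q_j^2e^{\rho(k_j)}\big],
\]
where $C_0$ depends neither on $M$ nor on $j$. Fix $M\ge2C_0$, large enough for Lemma \ref{lem:local}. Then $\bbE[Q_j^2]\le C(2\sqrt K)^{-j}$, which is the claim with $\varepsilon=\log2/\log K$.
\end{proof}

\section{Proof of the upper bounds and of the corollaries}\label{sec:upper}

Now $M$ is fixed, and $\bbP$ is the uniform distribution on $\mathcal A^N$. Let $\ell:=\lfloor N/100\rfloor$, choose $j$ with $k_j\le\ell/4<k_{j+1}$, and write $k=k_j$. The formulas of Section \ref{sec:soft} define $X_j$ for finite words too, and $|X_j(i)-i|\le k/100$ still holds. We call $(\ell,99\ell]$ the \emph{interior} of the word.

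\subsection{A soft count of the macroscopic arcs}

Let $\bar X(i)$ be the point of $[3\ell,97\ell]$ nearest to $X_j(i)$. Let $g$ be the function equal to $0$ on $(-\infty,\frac14]$, to $1$ on $[\frac12,\infty)$, and affine in between. Give an arc $a$ the weight
\[
g\big((\bar X(a^+)-\bar X(a^-))/\ell\big).
\]
Let $Z$ be the total weight. Let $A$ be the weight of the arcs with no unmatched bracket on their left, and $B:=Z-A$. Put
\[
\delta_x:=|A(w^x)-A(w)|+|B(w^x)-B(w)| .
\]
An arc with positive weight in $w$ or $w^x$ has length at least $\ell/8\ge k/2$ in both words, and a move does not transfer it between $A$ and $B$. By Lemma \ref{lem:local} and the truncation in $\bar X$, we have $\delta_x=0$ unless $x\in[2\ell,98\ell]$. For such $x$, the window $[x-k,x+k]$ lies in the interior, and
\begin{equation}\label{eq:delta}
\delta_x\le\frac CN\,Q^{(x)},\qquad\bbE\big[(Q^{(x)})^2\big]\le CN^{-1/2-\varepsilon},
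\end{equation}
where $Q^{(x)}$ is the translate of $Q_j$ by $x$. It is a function of the letters in that window.

Let $\mu_s$ be the minimum of $h$ on the block $[(s-1)\ell,s\ell]$, and $\mu:=\max_{4\le s\le97}\mu_s$. In a word without unmatched $\lu$, at least $\mu_s$ arcs cover the $s$-th block. They have weight $1$ if $4\le s\le97$. Together with (A2), this gives for such words
\begin{equation}\label{eq:Z}
\mu\le Z\le C_1R([1,N]).
\end{equation}

\subsection{Magnetization zero}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:zero}]
Take $f:=Z/\sqrt N$ on $\Omega_{0,0}$. By the convergence to the Brownian excursion, the events $\{C_1R([1,N])\le\sqrt N\}$ and $\{\mu\ge2\sqrt N\}$ both have probability at least $c$ given $\Omega_{0,0}$. By \eqref{eq:Z}, the conditional variance of $f$ is at least $c$.

Condition on the interior letters. For the word to be balanced, $h$ must stay nonnegative on $[0,\ell]$, which has probability at most $CN^{-1/2}$. Given also these first letters, the part after $99\ell$, read backwards, must stay nonnegative and end at a prescribed height. By \eqref{eq:rw2} this has probability at most $C/N$. Since $\bbP(\Omega_{0,0})\ge cN^{-3/2}$, the law of the interior given $\Omega_{0,0}$ has a bounded density with respect to the uniform law. By \eqref{eq:delta},
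\[
\sum_x\bbE\big[(f(w)-f(w^x))^2\,\big|\,\Omega_{0,0}\big]\le CN\cdot N^{-3}\cdot N^{-1/2-\varepsilon}.
\]
Hence $\Delta_0(N)\le1/P(n)\le CN^{-5/2-\varepsilon}$.
\end{proof}

\subsection{Magnetization one}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:full}]
The sector $\Omega:=\Omega_{p,0}$ has magnetization $-1$. Its words satisfy $h(N)=\min h=-p$. Let $f:=A/Z$ on $\Omega\cap\{Z>0\}$ and $f:=0$ elsewhere. No word of $\Omega$ ends with $\lu$, and $A=0$ if $w_1=\ld$. Therefore $\langle f,\cH f\rangle=\cE(f)$.

\paragraph{Flat words}
If $w\in\Omega$ and $\mu\le0$, the $94$ minima $\mu_4,\dots,\mu_{97}$ all lie in $\{-2,-1,0\}$. Revealing the blocks from left to right and using \eqref{eq:rw},
\begin{equation}\label{eq:flat}
\bbP(\Omega,\ \mu\le0)\le CN^{-47}.
\end{equation}

\paragraph{The norm}
If $w=D\ld^p$ with $D$ balanced and $\mu\ge1$, then $f(w)=1$. By \eqref{eq:count} and \eqref{eq:flat},
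\begin{equation}\label{eq:norm}
\bbE[f^2]\ge cN^{-3/2}.
\end{equation}

\paragraph{The energy}
Fix $x\in[2\ell,98\ell]$. By \eqref{eq:flat}, the words of $\Omega$ with $\mu(w)\le0$ or $\mu(w^x)\le0$ contribute at most $CN^{-47}$ to $\bbE[(f(w)-f(w^x))^2]$. Consider any other $w\in\Omega$, and use primes for values at $w^x$. Then $Z,Z'\ge1$, and
\[
|f-f'|=\frac{|B'(A-A')-A'(B-B')|}{ZZ'}\le\frac{\delta_x}{Z}\le\frac{\delta_x}\mu .
\]
If $f\ne f'$, then one of $A,A'$ and one of $B,B'$ is positive. An arc of positive weight ends after $3\ell$ and starts before $97\ell$. So the first unmatched bracket of $w$ lies in the interior, and $h_*:=\min_{[\ell,99\ell]}h$ belongs to $\{-1,-2\}$. The quantity $\hat\mu:=\mu-h_*$, which depends only on the interior letters, then satisfies $1\le\hat\mu\le3\mu$.

Condition on the interior letters. The event $\Omega\cap\{h_*\in\{-1,-2\}\}$ leaves at most two values for each of $h(\ell)$ and $h(99\ell)-h(N)$. It also forces the first part of the walk, and the last part read backwards, to stay at or above $-2$. By \eqref{eq:rw2} its conditional probability is at most $CN^{-2}$. With \eqref{eq:delta} we obtain
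\begin{equation}\label{eq:energy}
\bbE\big[(f(w)-f(w^x))^2\big]\le CN^{-47}+CN^{-4}\,\bbE\big[(Q^{(x)})^2\hat\mu^{-2}\one_{\hat\mu\ge1}\big].
\end{equation}

Among the blocks $4,\dots,97$, choose four consecutive ones disjoint from $[x-k,x+k]$. If $\hat\mu\le y$, the minima of the last three are within $y$ of the minimum of the first. By \eqref{eq:rw}, given the letters of the window, this has probability at most $C(y/\sqrt N)^3$ for $y\ge1$. The conditional mean of $\hat\mu^{-2}\one_{\hat\mu\ge1}$ is therefore at most
\[
C\sum_{y\ge1}y^{-3}\min\big(1,(y/\sqrt N)^3\big)\le\frac CN .
\]
By \eqref{eq:delta}, the right side of \eqref{eq:energy} is at most $CN^{-11/2-\varepsilon}$. Summing over $x$ and dividing by \eqref{eq:norm} gives $\Delta_1(N)\le CN^{-3-\varepsilon}$.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor:multi} and \ref{cor:chain}]
Corollary \ref{cor:multi} follows at once from the two theorems. The chain of Corollary \ref{cor:chain} has transition matrix $I-\cH/(N-p)$ on $\Omega_{0,0}$, so its relaxation time is $(N-p)P(n)$. We have shown that $cN^{5/2+\varepsilon}\le P(n)\le CN^3$.
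\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} K.~Adhikari and K.~S.~D. Beach. Slow dynamics of the Fredkin spin chain. \emph{Phys. Rev. B} 104, 2021.

\bibitem{Ai} M.~Aigner. Motzkin numbers. \emph{European J. Combin.} 19, 1998.

\bibitem{AG} M.~Albenque and C.~Goldschmidt. The Brownian continuum random tree as the unique solution to a fixed point equation. \emph{Electron. Commun. Probab.} 20, 2015.

\bibitem{Al} D.~Aldous. Recursive self-similarity for random trees, random triangulations and Brownian excursion. \emph{Ann. Probab.} 22, 1994.

\bibitem{AFST} V.~L. Alev, D.~Frishberg, M.~Sarantis and P.~Tetali. Faster mixing for triangulations via transport flows. arXiv:2605.02067, 2026.

\bibitem{BCMNS} S.~Bravyi, L.~Caha, R.~Movassagh, D.~Nagaj and P.~W. Shor. Criticality without frustration for quantum spin-1 chains. \emph{Phys. Rev. Lett.} 109, 2012.

\bibitem{BS} N.~Broutin and H.~Sulzbach. Self-similar real trees defined as fixed points and their geometric properties. \emph{Electron. J. Probab.} 26, 2021.

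\bibitem{CS} A.~Caraceni and A.~Stauffer. Polynomial mixing time of edge flips on quadrangulations. \emph{Probab. Theory Related Fields} 176, 2020.

\bibitem{CFW1} X.~Chen, E.~Fradkin and W.~Witczak-Krempa. Quantum spin chains with multiple dynamics. \emph{Phys. Rev. B} 96, 2017.

\bibitem{CFW2} X.~Chen, E.~Fradkin and W.~Witczak-Krempa. Gapless quantum spin chains: multiple dynamics and conformal wavefunctions. \emph{J. Phys. A} 50, 2017.

\bibitem{DSBTK} L.~Dell'Anna, O.~Salberger, L.~Barbiero, A.~Trombettoni and V.~E. Korepin. Violation of cluster decomposition and absence of light cones in local integer and half-integer spin chains. \emph{Phys. Rev. B} 94, 2016.

\bibitem{FT} V.~F\'eray and L.~Teyssier. The Aldous chain on cladograms mixes in order $n^2$ steps. arXiv:2609.16955, 2026.

\bibitem{Fl} W.~Fleurat. Growing conditioned BGW trees with log-concave offspring distributions. arXiv preprint, 2024.

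\bibitem{Iz} L.~Iziquel. Self-similar random structures defined as fixed points of distributional equations. arXiv preprint, 2022.

\bibitem{Ka} W.~D. Kaigh. An invariance principle for random walk conditioned by a late return to zero. \emph{Ann. Probab.} 4, 1976.

\bibitem{LW} M.~Luczak and P.~Winkler. Building uniformly random subtrees. \emph{Random Structures Algorithms} 24, 2004.

\bibitem{MSGV} C.~McCarthy, H.~Singh, S.~Gopalakrishnan and R.~Vasseur. Subdiffusive bound on Fredkin and Motzkin dynamics. arXiv preprint, 2024.

\bibitem{Mo} R.~Movassagh. The gap of Fredkin quantum spin chain is polynomially small. \emph{Ann. Math. Sci. Appl.} 3, 2018.

\bibitem{MS} R.~Movassagh and P.~W. Shor. Supercritical entanglement in local systems: counterexample to the area law for quantum matter. \emph{Proc. Natl. Acad. Sci. USA} 113, 2016.

\bibitem{SK} O.~Salberger and V.~Korepin. Entangled spin chain. \emph{Rev. Math. Phys.} 29, 2017.

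\bibitem{SWVF} H.~Singh, B.~A. Ware, R.~Vasseur and A.~J. Friedman. Subdiffusion and many-body quantum chaos with kinetic constraints. \emph{Phys. Rev. Lett.} 127, 2021.

\end{thebibliography}

\end{document}
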